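\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Oc{{\mathcal O}}
\newcommand\Ic{{\mathcal I}}
\newcommand\Pc{{\mathcal P}}
\newcommand\Qc{{\mathcal Q}}
\newcommand\Ac{{\mathcal A}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Jc{{\mathcal J}}
\newcommand\M{{\mathcal M}}
\newcommand\bS{{\mathbf S}}
\newcommand\hS{\widehat{\mathbf S}}
\newcommand\bJ{{\mathbf J}}
\newcommand\bM{{\mathbf M}}
\newcommand\mf{{\mathfrak m}}
\newcommand\rk{\operatorname{rk}}
\newcommand\ch{\operatorname{ch}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}

\begin{document}
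\title[Stable sheaves on elliptic surfaces]{Stable sheaves on elliptic surfaces\\ by restriction to the section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to B$ be an elliptic surface with integral fibres, section $H$ and
fibre class $\mu$. A theorem of Hern\'andez Ruip\'erez and Mu\~noz Porras
identifies, for $b\gg0$, the compactified Jacobian of the universal spectral
cover with an open subscheme of the moduli space of sheaves on $X$ stable for
$aH+b\mu$. We give a short proof, in which destabilizing subsheaves are
controlled by restricting them to $H$. The proof needs no equivalence of
derived categories and no Bogomolov inequality. It allows singular $X$ and any
characteristic, and it gives the explicit range $b>a(n^2-1)(\ell+ne)$, where
$n$ is the degree of the covers, $\ell$ their intersection number with $H$,
and $e=-H^2$.
\end{abstract}
\maketitle

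\section{Elliptic surfaces and the Fourier-Mukai transform}

\subsection{Introduction}

A bundle on an elliptic fibration which is semistable of degree zero on the
fibres can be encoded by a finite cover of the base and a sheaf on that cover.
This construction was developed in connection with the duality between
F-theory and the heterotic string, and Friedman, Morgan and Witten showed that
irreducible covers give stable bundles (\cite{FMW}, Section 7). On a surface,
Hern\'andez Ruip\'erez and Mu\~noz Porras extended this to reducible and
nonreduced covers, and deduced an isomorphism between a relative compactified
Jacobian and an open subscheme of a moduli space of stable sheaves (\cite{HM},
Theorem 3.16).

In this paper we give a simpler proof of their theorem. The original one (see
also \cite{AH}, \cite{BBH}) uses the invertibility of the Fourier-Mukai
transform on derived categories, the structure theorems for semistable sheaves
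on curves of genus one, singular Riemann-Roch on $X\times_BX$, and two
finiteness arguments to choose the polarization. The related treatments in
\cite{JM}, \cite{Y1}, \cite{LLM} and \cite{Y2}, which go further in other
directions, also start from the derived equivalence, and the last two use
Bogomolov inequalities and wall-crossing. We use none of these tools.

In the first part we obtain the correspondence between sheaves and spectral
data from two exact sequences and relative duality. The ideas here are not
new. Both sequences are in Friedman-Morgan (\cite{FM}, Section 1.2), who
credit Teodorescu with recovering a sheaf as a universal extension; see also
\cite{FMW}, Theorem 1.2, and \cite{BK}, Theorem 2.21. We give full proofs over
an arbitrary base.

The second part contains the new step. If $F$ corresponds to the sheaf $L$ on
the cover, it is well known that $F|_H$ is a twist of the direct image of $L$
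on $B$. A saturated subsheaf of $F$ therefore restricts to a subsheaf of a
vector bundle on a curve, and the semistability of $L$ bounds its slope
directly (Lemma \ref{l:bound}). That lemma adapts the way Nitsure \cite{N} and
Simpson (\cite{S}, Section 3) bound the instability of the bundle underlying a
semistable Higgs bundle. This one estimate gives a polarization that works for
all $L$ at once. Apart from it, the comparison of stabilities follows the
division into cases by relative degree used in \cite{FMW} and \cite{HM}.

We end with the statement on moduli (Theorem \ref{t:main}). It is proved with
two conventions which are implicit in the proofs of \cite{HM}. Stability on $X$
means slope stability. In the isomorphism statement, a sheaf of rank one on a
cover $C$ must have $C$ as its Fitting support. Remark \ref{r:conv} shows that
the theorem is false without either of them. When $X$ is singular, a finite
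spectral cover need not be flat over $B$. Flatness then has to be part of the
description of the image, and we prove that it is an open condition.

\subsection{Preliminaries}

Schemes are of finite type over an algebraically closed field, and sheaves are
coherent. Let $B$ be a smooth projective curve of genus $g$. Let
$\pi\colon X\to B$ be a flat projective morphism whose fibres are
geometrically integral Gorenstein curves of arithmetic genus one, with smooth
generic fibre and with a section $H$ in the smooth locus of $\pi$. The surface
$X$ is normal, but may be singular away from $H$. We write $\mu$ for the class
of a fibre, $\omega=R^1\pi_*\Oc_X$ and $e=-\deg\omega$. Pull-backs of $\omega$
are also denoted by $\omega$.

The Weierstrass form \cite{D} gives $\omega_{X/B}\simeq\omega^{-1}$ and
$\Oc_H(H)\simeq\omega$. Moreover $e\ge0$, since the discriminant is a nonzero
section of $\omega^{-12}$. Hence $H+e\mu$ is nef. We have
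$\pi_*\Oc_X(H)=\Oc_B$ and $R^1\pi_*\Oc_X(H)=0$, and for $m\ge2$ the order of
the pole filters $\pi_*\Oc_X(mH)$ with quotients
$\Oc_B,\omega^2,\dots,\omega^m$.

For a $B$-scheme $S$ we write $\pi\colon X_S\to S$ for the base change. We
use two standard facts.
\begin{enumerate}
\item[(a)] \emph{Relative duality} \cite{Ha}. If $W$ is locally free on $S$
and the support of $N$ is finite over $S$, then taking the connecting
homomorphism is a bijection
$\Ext^1(N,\pi^*W)\simeq\Hom(\pi_*N,W\otimes\omega)$.
\item[(b)] A torsion-free sheaf $K_s$ on a Gorenstein curve is reflexive and
has $\mathcal Ext^1(K_s,\Oc)=0$. Consequently, if $K$ is an $S$-flat sheaf on
$X_S$ with torsion-free fibres, the formation of its dual $K^*$ commutes with
base change (\cite{AK}, Theorem 1.10).
\end{enumerate}

\subsection{The transforms as exact sequences}

Let $q_1,q_2$ be the projections of $X\times_BX$ and $\Ic$ the ideal of the
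diagonal $\Delta$. As in \cite{HM}, Section 3.1, we identify $X$ with its
compactified relative Jacobian and use the kernels
\begin{align*}
\Pc&=\Ic\otimes q_1^*\Oc(H)\otimes q_2^*\Oc(H)\otimes\omega^{-1},\\
\Qc&=\Pc^*\otimes\omega^{-1}=\Ic^*\otimes q_1^*\Oc(-H)\otimes q_2^*\Oc(-H).
\end{align*}
After pulling them back to $S$, the transforms of sheaves on $X_S$ are
$$
\bS^i(F)=R^iq_{2*}(q_1^*F\otimes\Pc),\qquad
\widehat L=\hS^0(L)=q_{1*}(q_2^*L\otimes\Qc).
$$
We apply $\hS^0$ only to sheaves whose support is finite over $S$. It is then
a direct image by a finite map, so it commutes with base change. So does
$\bS^1$, being a top direct image. Since $\Pc$ is flat over both factors, a
short exact sequence gives a long exact sequence of the $\bS^i$.

Put $\Ac=\Oc(-H)\otimes\omega$ and $E=F(H)$. Tensor
$0\to\Ic\to\Oc\to\Oc_\Delta\to0$ with $q_1^*E$. The result is exact because
$\Oc_\Delta$ is flat over both factors, and applying $q_{2*}$ gives
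\begin{equation}\label{e:one}
0\to\bS^0(F)\otimes\Ac\to\pi^*\pi_*E\xrightarrow{\mathrm{ev}}E\to
\bS^1(F)\otimes\Ac\to\pi^*R^1\pi_*E\to0 .
\end{equation}
Duality for the section $\Delta$ of $q_2$ gives
$\mathcal Ext^1(\Oc_\Delta,\Oc)\simeq\Oc_\Delta\otimes\omega$, and hence an
exact sequence $0\to\Oc\to\Ic^*\to\Oc_\Delta\otimes\omega\to0$. Tensoring it
with $q_2^*(L(-H))$ and applying $q_{1*}$ gives
\begin{equation}\label{e:two}
0\to\pi^*W\to\widehat L(H)\to L\otimes\Ac\to0,\qquad W=\pi_*(L(-H)).
\end{equation}
In particular $\hS^0$ is exact.

\begin{defin}
Let $Z(L)$ be the subscheme defined by the $0$-th Fitting ideal of a sheaf
$L$. The \emph{spectral cover} of $F$ is $C(F)=Z(\bS^1(F))$. Now let $F$ and
$L$ be $S$-flat sheaves on $X_S$.
\begin{enumerate}
\item $F$ is \emph{spectral} of rank $n$ if every $F_s$ has rank $n$ and
$\chi(F_s)=0$, and $C(F)$ is finite over $S$.
\item $L$ is \emph{horizontal} of multiplicity $n$ if its support is finite
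over $S$ and the vector bundle $\pi_*L$ has rank $n$.
\end{enumerate}
\end{defin}

The scheme $Z(L)$ commutes with base change, its underlying set is the support
of $L$, and $L$ is an $\Oc_{Z(L)}$-module.

\begin{prop}\label{p:corr}
The transforms $\bS^1$ and $\hS^0$ are mutually inverse bijections between
isomorphism classes of spectral sheaves of rank $n$ and of horizontal sheaves
of multiplicity $n$ on $X_S$. If $F$ is spectral, then $\bS^0(F)=0$,
$R^1\pi_*(F(H))=0$, and the first map in \eqref{e:two} is the evaluation map
of $F(H)$.
\end{prop}

\begin{proof}
Consider extensions $0\to\pi^*W\to E\to N\to0$ with $W$ locally free of rank
$n$ and $N$ horizontal of multiplicity $n$. Call one \emph{universal} if
$R^1\pi_*E=0$. Its connecting map $\pi_*N\to W\otimes\omega$ is then a
surjection of bundles of rank $n$, hence an isomorphism. So $W=\pi_*E$ and $N$
is the cokernel of the evaluation map of $E$. Conversely, $N$ determines $E$ by
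(a). It is thus enough to show that \eqref{e:one} and \eqref{e:two} are
universal extensions.

Let $F$ be spectral. By \eqref{e:one} the support of $\pi^*R^1\pi_*E$ is
finite over $S$, so $R^1\pi_*E=0$. Then $\pi_*E$ is locally free of rank
$\chi(E_s)=n$. On each fibre, ev is a generically surjective map from $\Oc^n$
to a sheaf of rank $n$, so it is injective, with cokernel of length $n$.
Therefore ev is injective with $S$-flat cokernel, and \eqref{e:one} is a
universal extension.

Let $L$ be horizontal. By (b), the restriction of $\Ic^*$ to the fibre of
$q_2$ over $x$ is $\mf_x^*$, and $H^1(\mf_x^*)$ is dual to $H^0(\mf_x)=0$.
Thus $R^1q_{2*}\Ic^*=0$. Since $\pi q_1=\pi q_2$, we get
$$
R^1\pi_*(\widehat L(H))\simeq\pi_*\bigl(R^1q_{2*}\Ic^*\otimes L(-H)\bigr)=0 ,
$$
so \eqref{e:two} is universal. Now \eqref{e:one} gives
$\bS^1(\widehat L)\simeq L$, and \eqref{e:two} shows that $\widehat L$ is
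$S$-flat with fibres of rank $n$ and $\chi=0$. Hence $\widehat L$ is spectral.
\end{proof}

\begin{corol}\label{c:fibre}
A sheaf $F$ of rank $n\ge1$ with $\chi(F)=0$ on a fibre $X_s$ is spectral if
and only if it is torsion-free and semistable, that is, if and only if
$\chi(G)\le0$ for every subsheaf $G$.
\end{corol}

\begin{proof}
If $F$ is spectral, the evaluation map of $F(H)$ is injective, and so is that
of $G(H)$. Hence $\chi(G)+\rk G=\chi(G(H))\le h^0(G(H))\le\rk G$.

Conversely, let $E=F(H)$ be semistable of slope $1$. Then $\Hom(E,\Oc)=0$, so
$H^1(E)=0$ and $h^0(E)=n$. A nonzero map from a globally generated sheaf to
$\Oc$ splits. The image of ev is therefore $\Oc^j\oplus E'$ with
$\Hom(E',\Oc)=0$, that is, with $H^1(E')=0$. Then $n-j=\chi(E')\le\rk E'$. So
ev has rank $n$, and $\bS^1(F)$ has finite support by \eqref{e:one}.
\end{proof}

\subsection{The spectral cover}

To map to a Hilbert scheme we need spectral covers to be flat in families. For
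smooth $X$ only the first paragraph of the next proof is needed.

\begin{lemma}\label{l:flat}
Let $S=B\times T$, let $L$ be horizontal of multiplicity $n$ on
$X_S=X\times T$, and let $t\in T$ be a closed point. Assume that $X$ is
smooth, or that $Z(L_t)$ is flat over $B$. Then $Z(L)$ is flat of degree $n$
over $B\times T'$ for some open neighbourhood $T'$ of $t$.
\end{lemma}

\begin{proof}
On a smooth fibre $Z(L_s)$ has length $n$. Since flatness is open and $X$ is
proper, it suffices to prove flatness at each closed point $x$ over a point
$s\in B\times\{t\}$. The kernel $K$ of the surjection $\pi^*\pi_*L\to L$ is
$S$-flat with torsion-free fibres of rank $n$. Near $x$, the ideal of $Z(L)$
is the image of $\bigwedge^nK\to\Oc$. If $X$ is smooth at $x$, then $K_t$ is
free at $x$, because $L_t$ is pure of dimension one. So $K$ is free at $x$, and
$Z(L)$ is defined by one equation which is nonzero on the integral curve
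$X_s$. This proves flatness at $x$.

Otherwise the local ring $(R,\mf)$ of $X_s$ at $x$ is that of a node or a
cusp, and $x$ is the only singular point of $X_s$. Every finitely generated
torsion-free $R$-module is a sum of copies of $R$ and $\mf$ (\cite{Ba},
Section 7), say $K_{s,x}\simeq R^{\oplus(n-j)}\oplus\mf^{\oplus j}$. If $j=0$
we conclude as before, so let $j\ge1$. The inclusion of this module in
$R^{\oplus n}$ is given by a matrix over the fraction field, with determinant
$f$. Then $L_{s,x}$ has length $\ord f+j$, while its Fitting ideal $f\mf^j$
has colength $\ord f+2j-1$. So $Z(L_s)$ has length $n+j-1$, and the flatness
of $Z(L_t)$ forces $j=1$.

By (b), the projection onto $R^{\oplus(n-1)}$ lifts to $K_x$, so that
$K_x\simeq\Oc_x^{\oplus(n-1)}\oplus K'$. For $i\ge2$ the module
$\bigwedge^iK'$ vanishes at the generic point $\xi$ of $X_s$. It has no
nonzero map to $\Oc_x$, because $\Oc_x\to\Oc_\xi$ is injective by flatness. The
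ideal of $Z(L)$ is thus the image of a map $K'\to\Oc_x$. This map is injective
on the fibre, so its cokernel is flat.
\end{proof}

\section{Absolutely semistable sheaves and their moduli}

We write $\nu(V)=\deg V/\rk V$ for the slope of a vector bundle on $B$, and
$[L]$ for the one-dimensional cycle of a horizontal sheaf $L$ on $X$. Thus
$[L]\cdot\mu=\rk\pi_*L$. The Hilbert polynomial of $L$ with respect to $\mu$
is $\chi(L(m\mu))=m\rk\pi_*L+\chi(\pi_*L)$. So $L$ is semistable in Simpson's
sense if $\nu(\pi_*L')\le\nu(\pi_*L)$ for all nonzero subsheaves $L'$ of
smaller multiplicity, and stable if these inequalities are strict.

For a torsion-free sheaf $G$ on $X$, (semi)stability with respect to a
polarization $aH+b\mu$ refers to the slope
$$
\nu_{a,b}(G)=\frac{c_1(G)\cdot(aH+b\mu)}{\rk G}
=\frac{a\deg(G|_H)+b\,\chi(G_s)}{\rk G},
$$
where $s$ is any closed point of $B$.

\subsection{Restriction to the section and topological invariants}

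\begin{prop}\label{p:rest}
Let $L$ be a nonzero horizontal sheaf on $X$ and $F=\widehat L$. Then $F$ is
torsion-free and $F|_H\otimes\omega\simeq\pi_*L$. In particular
\begin{equation}\label{e:slope}
\nu_{a,b}(\widehat L)=a\,\bigl(\nu(\pi_*L)+e\bigr).
\end{equation}
\end{prop}

\begin{proof}
The sheaf $F$ is flat over $B$ with torsion-free fibres, so it is
torsion-free. Twist \eqref{e:two} by $H$ and apply $\pi_*$. As
$W=\pi_*(F(H))$, we obtain
$$
\pi_*L\otimes\omega\simeq\pi_*(F(2H))/\pi_*(F(H)).
$$
Since $R^1\pi_*(F(H))=0$, this quotient is
$F(2H)|_H\simeq F|_H\otimes\omega^2$.
\end{proof}

\begin{corol}\label{c:inv}
With $n=[L]\cdot\mu$ and $\ell=[L]\cdot H$, we have
$$
c_1(F)\equiv[L]-nH+\bigl(\chi(L)+n(g-1)-\ell\bigr)\mu,\qquad \chi(F)=-\ell .
$$
For smooth $X$ the second formula reads $\ch_2(F)=-(\ell+ne)$.
\end{corol}

\begin{proof}
The first formula follows from \eqref{e:two}, because $\chi(W)=\chi(L)-\ell$.
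Next, $\chi(F)=\chi(F(H))-\chi(F(H)|_H)=\chi(W)-\chi(\pi_*L)=-\ell$. Finally,
$\chi(\Oc_X)=e$ and $c_1(F)\cdot K_X=0$.
\end{proof}

\subsection{Semistable sheaves on spectral covers}

Let $C\subset X$ be a closed subscheme, finite over $B$, whose one-dimensional
cycle satisfies $C\cdot\mu=n\ge1$ and $C\cdot H=\ell$. It may be reducible or
nonreduced. Set
$$
\lambda=C\cdot(H+e\mu)=\ell+ne\ge0 .
$$
A nonzero sheaf on $C$ is horizontal exactly when it is pure of dimension one.

\begin{lemma}\label{l:bound}
If $L$ is a semistable horizontal sheaf on $C$, then every nonzero subsheaf
$U\subseteq\pi_*L$ satisfies $\nu(U)\le\nu(\pi_*L)+(n+1)\lambda$.
\end{lemma}

\begin{proof}
We may assume that $U$ has maximal slope, so that it is semistable. Let $L'$
be the image of $\pi^*U\otimes\Oc_C\to L$, and put $m=n+1$. On the generic
fibre $\Oc(mH-C)$ has degree one, and so has no $H^1$. Hence
$\pi_*\Oc_X(mH)\to\pi_*\Oc_C(mH)$ is generically surjective, and so is
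$$
U\otimes\pi_*\Oc_X(mH)\to\pi_*(L'(mH)).
$$
The source is filtered with semistable quotients $U\otimes\omega^i$, where
$0\le i\le m$. Their slopes are at least $\nu(U)-me$. Therefore
$$
\nu(U)-me\le\nu\bigl(\pi_*(L'(mH))\bigr)
=\nu(\pi_*L')+m\,\frac{[L']\cdot H}{[L']\cdot\mu}.
$$
Since $L$ is semistable, this gives
$$
\nu(U)\le\nu(\pi_*L)+m\,\frac{[L']\cdot(H+e\mu)}{[L']\cdot\mu}.
$$
Every integral curve $\Gamma\subseteq C$ has $\Gamma\cdot\mu\ge1$, and
$\Gamma\cdot(H+e\mu)\le\lambda$ because $H+e\mu$ is nef. So the last fraction
is at most $\lambda$.
\end{proof}

\subsection{Preservation of stability}

\begin{prop}\label{p:stab}
Let $aH+b\mu$ be a polarization with $b>a(n^2-1)\lambda$, and let $L$ be a
horizontal sheaf of multiplicity $n$ on $C$. Then $L$ is semistable
(respectively stable) if and only if $F=\widehat L$ is semistable
(respectively stable).
\end{prop}

\begin{proof}
A nonzero subsheaf $L'\subset L$ of multiplicity $n'$ gives a subsheaf
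$\widehat{L'}\subset F$ of rank $n'$. So by \eqref{e:slope} the
(semi)stability of $F$ implies that of $L$, for any $b$.

Conversely, assume that $L$ is semistable. Let $G\subset F$ have rank
$0<n'<n$ and torsion-free quotient $Q$. Then $G|_H\to F|_H$ and $G_s\to F_s$
are injective, and $\chi(G_s)\le0$ by Corollary \ref{c:fibre}.

Suppose that $\chi(G_s)\le-1$. Applying Lemma \ref{l:bound} to the subsheaf
$G|_H\otimes\omega$ of $F|_H\otimes\omega\simeq\pi_*L$, we find
$$
\nu_{a,b}(G)\le\nu_{a,b}(F)+a(n+1)\lambda-\frac b{n-1}<\nu_{a,b}(F).
$$

Suppose that $\chi(G_s)=0$. Then $Q$ is spectral, because $\bS^1(Q)$ is a
quotient of $\bS^1(F)=L$. Hence $\bS^0(Q)=0$, and $L'=\bS^1(G)$ is a subsheaf
of $L$. So $G$ is spectral too, and $G\simeq\widehat{L'}$ with $L'$ of
multiplicity $n'$. By \eqref{e:slope},
$$
\nu_{a,b}(G)-\nu_{a,b}(F)=a\,\bigl(\nu(\pi_*L')-\nu(\pi_*L)\bigr)\le0,
$$
and the inequality is strict if $L$ is stable.
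\end{proof}

\subsection{Moduli of stable sheaves and the compactified Jacobian}

Families of sheaves parametrized by $T$ are $T$-flat and are taken up to
twisting by line bundles on $T$. We use the existence of moduli schemes
(\cite{S}, Theorem 1.21; \cite{La} in positive characteristic) in the
following form. For a polarized projective morphism, the functor of
Gieseker-Simpson semistable sheaves on the fibres with fixed Hilbert
polynomial is corepresented by a scheme projective over the base. Every open
subfunctor consisting of stable sheaves is corepresented by an open subscheme.

Fix integers $n\ge1$, $p$, $\ell$ and $r$. Let $\Hc_{p,\ell}$ be the open
subscheme of the Hilbert scheme of $X$ parametrizing the curves $C$ that are
finite and flat of degree $n$ over $B$, with $\chi(\Oc_C)=1-p$ and
$C\cdot H=\ell$. Its universal curve is the \emph{universal spectral cover},
and is polarized by $\mu$.

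Let $\bar\bJ^r_{p,\ell}$ be the functor of pairs $(C,L)$, where
$C\subset X\times T$ is a $T$-point of $\Hc_{p,\ell}$ and $L$ is a family of
pure semistable sheaves on the curves $C_t$ with Hilbert polynomial
$nm+r+1-p$. Let $\bar\Jc^r_{p,\ell}$ be its moduli scheme. The subfunctor
$\bJ^r_{p,\ell}$ of \emph{stable sheaves of rank one and degree $r$} consists
of the pairs with all $L_t$ stable and $Z(L)=C$. The last condition holds for
line bundles on $C$. For a single sheaf on a smooth $X$ it says that $[L]=C$.

On the other side, let $\overline\bM(a,b)$ be the functor of torsion-free
sheaves on $X$, semistable for $aH+b\mu$, with
\begin{equation}\label{e:inv}
\rk=n,\qquad c_1\cdot\mu=0,\qquad c_1\cdot H=r+1-p+n(g-1+e).
\end{equation}
Slope stability is open and implies Gieseker stability \cite{HL}, so the
stable ones have a coarse moduli scheme $\M(a,b)$, a disjoint union over
Hilbert polynomials. Let $\overline\bM'_{p,\ell}(a,b)$ be the subfunctor of
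families $F$ such that every $C(F_t)$ is finite and flat over $B$, with
$\chi(\Oc_{C(F_t)})=1-p$ and $C(F_t)\cdot H=\ell$. By Corollary
\ref{c:fibre}, finiteness means that $F_t$ is torsion-free and semistable on
every fibre. By Lemma \ref{l:flat}, flatness is automatic when $X$ is smooth.

\begin{lemma}\label{l:func}
Let $aH+b\mu$ be a polarization with $b>a(n^2-1)(\ell+ne)$. Then
$(C,L)\mapsto\widehat L$ is a morphism of functors
$\bar\bJ^r_{p,\ell}\to\overline\bM(a,b)$. The subfunctor
$\overline\bM'_{p,\ell}(a,b)$ is open, and the subfunctor of pairs with
$Z(L)=C$ maps isomorphically onto it. Stable objects correspond to stable
objects.
\end{lemma}

\begin{proof}
The members of the families on both sides are flat over $B$. By the fibrewise
criterion the families are flat over $S=B\times T$, so Proposition
\ref{p:corr} applies. Both transforms commute with base change and with twists
from $T$. The first and last assertions now follow from Propositions
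\ref{p:rest} and \ref{p:stab}.

Let $F$ be a $T$-point of $\overline\bM(a,b)$. Since $X$ is proper, the points
$t$ with $C(F_t)$ finite over $B$ form an open set, over which $F$ is
spectral. By Lemma \ref{l:flat}, those for which $C(F_t)$ is also flat form an
open set, over which $C(F)$ is flat of degree $n$. On that set
$\chi(\Oc_{C(F_t)})$ and $C(F_t)\cdot H$ are locally constant. This proves
openness.

It also shows that $C(F)$ is a $T$-point of $\Hc_{p,\ell}$ when $F$ belongs to
$\overline\bM'_{p,\ell}(a,b)$. In that case $L=\bS^1(F)$ is a horizontal sheaf
on $C(F)=Z(L)$. Each $L_t$ is semistable by Proposition \ref{p:stab}, and
$\chi(L_t)=r+1-p$ by Proposition \ref{p:rest} and \eqref{e:inv}. By
Proposition \ref{p:corr}, $F\mapsto(C(F),\bS^1(F))$ is the required inverse.
\end{proof}

\begin{thm}\label{t:main}
Let $aH+b\mu$ be a polarization with $b>a(n^2-1)(\ell+ne)$.
\begin{enumerate}
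\item Let $\overline\M(a,b)$ be a coarse moduli scheme for
$\overline\bM(a,b)$, or any scheme receiving a morphism from this functor.
Then $\hS^0$ induces a morphism of schemes
$\bar\Jc^r_{p,\ell}\to\overline\M(a,b)$.
\item The stable sheaves whose spectral cover $C$ is finite and flat over $B$,
with $\chi(\Oc_C)=1-p$ and $C\cdot H=\ell$, form an open subscheme
$\M'_{p,\ell}(a,b)$ of $\M(a,b)$. The functor $\bJ^r_{p,\ell}$ has a coarse
moduli scheme $\Jc^r_{p,\ell}$, and $\hS^0$ induces an isomorphism
$$
\Jc^r_{p,\ell}\xrightarrow{\ \sim\ }\M'_{p,\ell}(a,b).
$$
The image of $(C,L)$ has $c_1\equiv C-nH+(r-p+1+n(g-1)-\ell)\mu$ and
$\chi=-\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
Part 1 follows from Lemma \ref{l:func} and the universal property of
$\bar\Jc^r_{p,\ell}$. By the same lemma, $\bJ^r_{p,\ell}$ is isomorphic to the
open subfunctor of stable sheaves in $\overline\bM'_{p,\ell}(a,b)$, which is
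corepresented by $\M'_{p,\ell}(a,b)$. The invariants are given by Corollary
\ref{c:inv}.
\end{proof}

These invariants are the Chern character $(n,\Delta,s)$ of \cite{HM}. Fixing
the numerical class of $C$, and with it that of $c_1$, selects corresponding
open and closed subschemes on the two sides.

\begin{remark}\label{r:conv}
Both conventions mentioned in the introduction are needed. Let $B$ be an
elliptic curve, $X=B\times B$, $H=B\times\{0\}$ and $n=2$.

A stable bundle $L$ of rank two and degree $r$ on $H$ is a stable sheaf with
Hilbert polynomial $2m+r$ on each of the curves $C_x=H+B\times\{x\}$. All the
pairs $(C_x,L)$ have the same transform. So part 2 fails without the condition
$Z(L)=C$.

Now let $\Gamma\subset B\times B$ be the diagonal. The sheaf
$L=\Oc_H\oplus\Oc_\Gamma$ is semistable, with $Z(L)=H+\Gamma$. Its transform
is the sum of two sheaves of rank one with equal slopes and, by Corollary
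\ref{c:inv}, with Euler characteristics $0$ and $-1$. It is therefore not
Gieseker semistable for any $aH+b\mu$, and part 1 fails for Gieseker
semistability. This cannot happen when $n$ and $r+1-p$ are coprime. Every
semistable $L$ is then stable, and $\bar\Jc^r_{p,\ell}$ maps to $\M(a,b)$.
\end{remark}

\end{document}
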